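# ROBUST RECONSTRUCTION ON TREES AT THE KESTEN–STIGUM THRESHOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov chain with transition matrix $M$ runs down the $B$-ary tree, and the states at level $n$ are observed through independent noise. Reconstruction is *robust* if information on the root survives as $n\to\infty$, however strong the noise. Janson and Mossel showed that the threshold for this property is $B|\lambda_2(M)|^2=1$. They left open the behavior at the threshold, the case of erasure noise when $M$ has zero entries, and the uniformity of the noise level over trees.

We show that at the threshold the second eigenvalue no longer determines the answer. If the eigenvalues of modulus $|\lambda_2|$ are semisimple, their eigenvectors define a number $\kappa(M)$ such that reconstruction is robust for $\kappa>2$ and not robust for $\kappa<2$. No symmetry or reversibility is assumed. Below the threshold we prove nonrobustness for every ergodic chain and every type of noise, also on trees of unbounded degree. Finally, the noise level cannot in general be chosen uniformly over trees. When a single real eigenvalue has modulus $|\lambda_2|$, this too is decided by the sign of $\kappa-2$.

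## 1. Introduction

Janson and Mossel [4] identified the Kesten–Stigum bound [5] as the threshold for robust reconstruction, and posed three problems. What happens at the threshold? Is positivity of $M$ needed for erasure noise? Does one noise level serve for all subcritical trees of a given maximal degree?

We solve the first problem outside two degenerate cases, solve the second completely, and answer the third in the negative. The results for the $B$-ary tree are stated in Section 1.1 and proved in Section 2. General trees are treated in Section 3.

### 1.1. Definitions and main results

Let $M$ be an ergodic stochastic matrix on $\{1,\dots,q\}$ with stationary row vector $\pi$. Let $\lambda=\lambda_2(M)$ be an eigenvalue of second largest modulus. The root $\rho$ of the $B$-ary tree is given a state, and every other vertex independently draws its state from the row of $M$ indexed by the state of its parent.

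A *noise* is a finite stochastic matrix $N$ with $q$ rows. Each state at level $n$ is passed independently through $N$, and $\mu_i^n[N]$ is the law of the outcome when the root has state $i$. For a vector $\mu=(\mu_1,\dots,\mu_q)$ of distributions, such as $\mu^n[N]$ or the rows of $N$, put
$$d(\mu)=\max_{i,j}d_{\rm TV}(\mu_i,\mu_j).$$

Let $H=\{y\in\mathbb R^q:\pi y=0\}$. Write $H=H_c\oplus H_s$ for the $M$-invariant splitting in which $H_c$ carries the eigenvalues of modulus $|\lambda|$ and $H_s$ carries the smaller ones. A noise is *faithful* if its column space contains $H_c$.

**Definition 1.1.** The reconstruction problem is

1. *$N$-solvable* if $\liminf_n d_{\rm TV}(\mu_i^n[N],\mu_j^n[N])>0$ for some $i,j$;
2. *fully robust* if it is $N$-solvable for every faithful $N$;
3. *fragile* if there is $\delta>0$ such that $d(\mu^n[N])\to0$ for every $N$ with $d(N)\le\delta$.

Three families of noise are considered in [4]: $k$ further steps of the chain, resampling from a distribution $\nu$ with probability $\varepsilon<1$, and erasure with probability $\varepsilon<1$. All are faithful when $\lambda\ne0$, and $d(N)\to0$ as $k\to\infty$ or $\varepsilon\to1$. Thus a fully robust problem is robust in all three senses of [4], and a fragile problem is robust in none.

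**Theorem 1.2.** *If $M$ is ergodic and $B|\lambda|^2<1$, then the problem is fragile.*

This strengthens Theorem 1.2 of [4]. The matrix $M$ may have zero entries, $\nu$ may be degenerate, and the noise may be of any type.

At the threshold we assume the following, which holds for every reversible chain with $\lambda\neq0$:

**(S)** $\lambda\neq0$, and $M$ is diagonalizable over $\mathbb C$ on $H_c$.

Put $D=\operatorname{diag}(\pi)$ and $A=(M-\mathbf 1\pi)/|\lambda|$. Under (S) the powers of $A$ are bounded, so for each symmetric matrix $X$ the average
$$\langle X\rangle=\lim_{n\to\infty}\frac1n\sum_{k=1}^nA^kX(A^k)^\top$$
exists. Call $X$ *invariant* if $AXA^\top=X$. Write $\circ$ for the entrywise product and $\succeq$ for the positive semidefinite order. Define
$$\kappa(M)=\sup\big\{k:\ \langle\Sigma\circ\Sigma\rangle\succeq k\,\langle\Sigma D\Sigma\rangle\text{ for some invariant }\Sigma\succeq0,\ \Sigma\ne0\big\}.\tag{1}$$

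If $\dim H_c=1$, with right and left eigenvectors $\phi,\psi$ satisfying $\psi\phi=1$, then $\Sigma$ is a multiple of $\phi\phi^\top$ and
$$\kappa=\Big(\sum_i\psi_i\phi_i^2\Big)^2\Big/\sum_i\pi_i\phi_i^2 .$$
For two states this gives $\kappa=(\pi_1-\pi_2)^2/(\pi_1\pi_2)$. For the Potts chain $M=\lambda I+(1-\lambda)\mathbf 1\mathbf 1^\top/q$ we have $\kappa=q-2$; see Section 2.2.

Our main result is the following.

**Theorem 1.3.** *Let $M$ be ergodic and satisfy* (S), *and let $B|\lambda|^2=1$.*

(i) *If $\kappa<2$, the problem is fragile. Moreover, $d(\mu^n[N])=O(n^{-1/2})$ when $d(N)$ is small enough.*

(ii) *If $\kappa>2$, the problem is fully robust. Moreover, for each faithful $N$ it remains $N$-solvable for all stochastic matrices in a neighborhood of $M$.*

Taking $N=I$ in (ii) shows that the Kesten–Stigum bound for ordinary reconstruction fails to be tight near every critical chain with $\kappa>2$. Indeed, $(1-\varepsilon)M+\varepsilon\mathbf 1\pi$ lies below the bound and is solvable for small $\varepsilon$.

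Both outcomes occur when $\kappa=2$, as the next classification shows.

**Theorem 1.4.** *Let $B\lambda^2=1$.*

(i) *A two-state chain is fully robust if $\pi_1\pi_2<1/6$, and fragile otherwise.*

(ii) *A Potts chain is fully robust if $q\ge5$, or if $q=4$, $\lambda<0$ and $B\le24$. Otherwise it is fragile.*

### 1.2. Discussion

Earlier rigorous results at the threshold concern particular families of chains. Pemantle and Peres [13] treated the symmetric binary chain on general trees, and Borgs, Chayes, Mossel and Roch [1] treated nearly symmetric binary chains. Sly [16] expanded the Potts recursion to second order and found a coefficient proportional to $q-4$. Liu and Ning [8] did the same for two-state chains and found the value $\pi_1\pi_2=1/6$. Mossel, Sly and Sohn [11] went to third order for the four-state Potts chain and found the cutoff between degrees 24 and 25.

Recent preprints [12] prove nonreconstruction at the threshold, in all degrees, for the three-state and the ferromagnetic four-state Potts chains. They also give a capacity criterion for the latter. Gu [3] uses robust nonreconstruction to settle binary models on hypertrees. Theorem 1.4 is therefore largely a robust form of known results. We include it to show what happens at $\kappa=2$.

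In the physics literature, Ricci-Tersenghi, Semerjian and Zdeborová [15] carried out such expansions formally for a wide class of models. The comparison of a squared third moment with $2$ also appears in low-rank matrix estimation [7]. Theorem 1.3 gives a rigorous criterion for general chains, allowing nonreversibility, complex eigenvalues and arbitrary multiplicities.

Our upper bounds measure likelihoods against the stationary mixture. The discrepancy of [4] divides by each conditional density, which is why zeros of $M$ were an obstacle there. We add children one at a time, as in [1], and expand the normalizing factor, as in [16] and [12]. Definition (1) is of Collatz–Wielandt type, and Lemma 2.3 adapts a standard argument of nonlinear Perron–Frobenius theory [6].

The main difficulty is the lower bound. The matrices that witness $\kappa>2$ may be singular, and then error terms can move the recursion away from them. We construct an explicit quadratic estimator and control its drift by a nilpotency property of witnesses of maximal rank.

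Two critical cases remain open: chains that violate (S), and chains with $\kappa=2$ outside Theorem 1.4.

## 2. Proofs

Products of vectors are taken coordinatewise, and $Q=I-\mathbf 1\pi$ is the projection onto $H$. We use a Euclidean norm $|\cdot|$ on $H$, to be specified. Constants may depend on $M$, $B$ and this norm.

### 2.1. Products of experiments

An *experiment* is a vector $\mu=(\mu_1,\dots,\mu_q)$ of distributions on a finite set. Draw $\omega$ from $\bar\mu=\sum_i\pi_i\mu_i$ and put $Y_i=\mu_i(\omega)/\bar\mu(\omega)-1$. Then $Y\in H$, $\mathbb EY=0$ and $-1\le Y_i\le1/\pi_i$. Define
$$\Sigma(\mu)=\mathbb EYY^\top,\qquad s(\mu)=\mathbb E|Y|^2,\qquad m(\mu)=\mathbb E|Y|^4 .$$
Since $d_{\rm TV}(\mu_i,\mu_j)=\frac12\mathbb E|Y_i-Y_j|$ and $Y$ is bounded,
$$c\,s(\mu)\le d(\mu)\le C\sqrt{s(\mu)},\qquad m(\mu)\le Cs(\mu).\tag{2}$$

Because $\pi M=\pi$, the experiment $M\mu=(\sum_jM_{ij}\mu_j)_i$ has vector $MY$. Write $\otimes$ for the componentwise product of experiments. The Markov property gives
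$$\mu^0[N]=N,\qquad\mu^{n+1}[N]=(M\mu^n[N])^{\otimes B}.\tag{3}$$

For $y,y'\in H$ put $z=\pi(yy')$ and $g=y+y'+Q(yy')$. Let $h$ be a homogeneous polynomial of degree $k\ge2$. Consider the Taylor series of $(1+z)^{1-k}h(g)$ in $(y,y')$. Let $h_\ell$ be the sum of its terms that have total degree at most $\ell$ and degree at least two in each of $y$ and $y'$.

**Lemma 2.1.** *Let $Y,Y'$ be independent copies of the vectors of $\mu,\mu'$, and let $Y''$ be the vector of $\mu\otimes\mu'$. For $\ell\ge3$,*
$$\mathbb Eh(Y'')=\mathbb Eh(Y)+\mathbb Eh(Y')+\mathbb Eh_\ell(Y,Y')+O\big(\mathbb E|Y|^2|Y'|^2(|Y|+|Y'|)^{\ell-3}\big).$$
*The constant does not depend on $\mu,\mu'$.*

*Proof.* Relative to $\bar\mu\otimes\bar\mu'$, the $i$th component of the product has density $(1+y_i)(1+y_i')$, and the mixture has density $1+z$. Hence $\mathbb Eh(Y'')=\mathbb EF(Y,Y')$, where $F=(1+z)h(g/(1+z))$. Where $1+z=0$ we have $g=0$, and we set $F=0$. The function $F$ is bounded, since $g/(1+z)$ is a value of $Y''$.

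Let $p$ be the Taylor polynomial of $(1+z)^{1-k}$ of degree $\ell-1$. Then $1=p(z)(1+z)^{k-1}+z^\ell r(z)$ for a polynomial $r$, so
$$F=p(z)h(g)+z^\ell r(z)F .$$
The last term is $O(|y|^\ell|y'|^\ell)$. In the polynomial $p(z)h(g)$, the terms involving only one variable sum to $h(y)+h(y')$. The terms of degree one in either variable have mean zero. The remaining terms form $h_\ell$ or are bounded by the stated error. ∎

**Lemma 2.2.** *For each $\eta>0$ there is $\delta>0$ such that, for any number of experiments, $\sum_rs(\mu^r)\le\delta$ implies*
$$s\Big(\bigotimes_r\mu^r\Big)\le(1+\eta)\sum_rs(\mu^r).$$

*Proof.* Since $h_3=0$, Lemma 2.1 gives $1+Cs(\mu\otimes\mu')\le(1+Cs(\mu))(1+Cs(\mu'))$. Therefore $1+Cs(\bigotimes_r\mu^r)\le\exp(C\sum_rs(\mu^r))$. ∎

*Proof of Theorem 1.2.* For any $\alpha>|\lambda|$, the Jordan form provides a Euclidean norm with $|My|\le\alpha|y|$ on $H$. Choose $\alpha$ and $\eta$ with $(1+\eta)B\alpha^2<1$. By (3) and Lemma 2.2, one level multiplies $s$ by at most $(1+\eta)B\alpha^2$ whenever $s\le\delta$. Now apply (2). ∎

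For the critical case we need the next term. For $h(y)=yy^\top$ we have $h_4=Q(yy')(yy')^\top Q^\top-z(yy'^\top+y'y^\top)$. Thus $\mathbb Eh_4=\Psi(\Sigma(\mu),\Sigma(\mu'))$, where
$$\Psi(\Sigma,\Sigma')=Q(\Sigma\circ\Sigma')Q^\top-\Sigma D\Sigma'-\Sigma'D\Sigma.\tag{4}$$

### 2.2. The constant $\kappa$

Assume (S), and let $A^{-1}$ denote the inverse of $A$ on $H_c$. Give $H_c$ the inner product
$$(x,y)=\lim_n\frac1n\sum_{k=1}^n(A^{-k}x)^\top D(A^{-k}y),$$
for which $A$ is an isometry. Give $H_s$ an inner product with $|Ay|\le\theta|y|$ for some $\theta<1$, and declare the two spaces orthogonal. Then $|My|\le|\lambda||y|$ on $H$.

We identify the matrix $xx^\top$, for $x\in H$, with the operator $y\mapsto(x,y)x$, and extend linearly. Squares, square roots and traces will refer to these operators. For a subspace $V$, let $I_V$ be the matrix corresponding to the orthogonal projection onto $V$. Let $\Pi_V$ be the projection of $\mathbb R^q$ that applies $Q$ and then projects orthogonally onto $V$. We abbreviate $I_c,I_s,\Pi_c,\Pi_s$. If $V$ is $A$-invariant, then $\Pi_V$ commutes with $A$.

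The invariant matrices correspond to the self-adjoint operators on $H_c$ that commute with $A$. For such $\Sigma$, our choice of inner product gives $\langle\Sigma D\Sigma\rangle=\Sigma^2$. Hence
$$\langle\Psi(\Sigma,\Sigma)\rangle=\langle\Sigma\circ\Sigma\rangle-2\Sigma^2.\tag{5}$$
By the finite-dimensional mean ergodic theorem, every symmetric $X$ satisfies
$$X-\langle X\rangle=R-ARA^\top\tag{6}$$
for some symmetric $R$. We may take the range of $R$ inside any $A$-invariant subspace containing the range of $X$. We also use Schur's theorem that $\circ$ is monotone on positive semidefinite matrices.

As an example, the Potts chain has $I_H=qI-\mathbf 1\mathbf 1^\top$ and $\langle I_H\circ I_H\rangle=(q-2)I_H$. If $\Sigma\succeq0$ has largest eigenvalue one, then $\langle\Sigma\circ\Sigma\rangle\preceq(q-2)I_H$. So $\kappa=q-2$.

**Lemma 2.3.** *If $\kappa<2$, there is an invariant $\Sigma_*\succeq0$ with range $H_c$ such that $\langle\Psi(\Sigma_*,\Sigma_*)\rangle$ is negative definite on $H_c$.*

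*Proof.* Let $0<\eta\le1$. On the compact convex set of invariant $\Sigma\succeq0$ of trace one, consider the map $\Sigma\mapsto(\langle\Sigma\circ\Sigma\rangle+\eta I_c)^{1/2}$, normalized to have trace one. Brouwer's theorem gives a fixed point $\Sigma_\eta$. It has range $H_c$ and satisfies
$$\langle\Sigma_\eta\circ\Sigma_\eta\rangle+\eta I_c=k_\eta\Sigma_\eta^2,$$
with $k_\eta$ bounded. By (1), every limit point of $k_\eta$ as $\eta\to0$ is at most $\kappa$. Choose $\eta$ with $k_\eta<2$ and use (5). ∎

**Lemma 2.4.** *If $\kappa>2$, there is a nonzero invariant $\Sigma_*\succeq0$ with the following properties. Let $V$ be its range, let $W=H_c\ominus V$, and put $\Delta=\Pi_V\Psi(\Sigma_*,\Sigma_*)\Pi_V^\top$.*

(a) *$\langle\Delta\rangle\succeq c\Sigma_*$ for some $c>0$.*

(b) *$\Pi_W(xy)=0$ for all $x,y\in V$.*

(c) *For every $\zeta>0$ there is a Euclidean norm $|\cdot|_\zeta$ on $W$, preserved by $A$, such that $|\Pi_W(xy)|_\zeta\le\zeta|x||y|_\zeta$ for $x\in V$ and $y\in W$.*

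*Proof.* Call a nonzero invariant $\Sigma\succeq0$ a *witness* if $\langle\Sigma\circ\Sigma\rangle-2\Sigma^2\succeq c\Sigma$ for some $c>0$. Witnesses exist because $\kappa>2$. Let $\Sigma_*$ be one of maximal rank. Then (a) follows from (5).

For subspaces $V_1,V_2$, let $V_1*V_2$ be the smallest $A$-invariant subspace containing $\Pi_c(xy)$ for all $x\in V_1$ and $y\in V_2$. If $X\succeq0$, the range of $\langle X\rangle$ is the smallest invariant subspace containing the range of $\Pi_cX\Pi_c^\top$. Indeed, averaging does not change the trace against a projection onto an invariant subspace of $H_c$. Also $xx^\top\circ yy^\top=(xy)(xy)^\top$. Hence, if $\Sigma_1,\Sigma_2\succeq0$ have ranges $V_1,V_2$, then $\langle\Sigma_1\circ\Sigma_2\rangle$ has range $V_1*V_2$. In particular $V\subset V*V$.

We claim that no nonzero invariant subspace $W'\subset W$ satisfies
$$W'\subset V+V*(V+W').\tag{7}$$
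If one did, then $X=\langle\Sigma_*\circ(\Sigma_*+I_{W'})\rangle$ would satisfy $X\succeq c'I_{W'}$ for some $c'>0$. For $\Sigma=\Sigma_*+\eta I_{W'}$ and small $\eta$ we would get
$$\langle\Sigma\circ\Sigma\rangle\succeq(1-2\eta)\langle\Sigma_*\circ\Sigma_*\rangle+2\eta X\succeq(1-2\eta)(2\Sigma_*^2+c\Sigma_*)+2\eta c'I_{W'} .$$
Since $\Sigma^2=\Sigma_*^2+\eta^2I_{W'}$, this would make $\Sigma$ a witness of larger rank. The claim follows.

Applying the claim to $W'=\Pi_W(V*V)$ proves (b). Next put $W_0=W$ and $W_{j+1}=\Pi_W(V*W_j)$. These invariant subspaces decrease, and their limit satisfies (7), so it is zero. Let $y_j$ be the component of $y$ in $W_j\ominus W_{j+1}$. The map $y\mapsto\Pi_W(xy)$ sends $W_j$ into $W_{j+1}$ for each $x\in V$. Thus the norm $(\sum_j\xi^{2j}|y_j|^2)^{1/2}$ satisfies (c) when $\xi$ is small. ∎

### 2.3. The case $\kappa<2$

**Lemma 2.5.** *For $r=1,2$, let $\Gamma_r$ have range in $H$, and suppose that $\Sigma(\mu^r)\preceq\Gamma_r\preceq t_rI_H$, $t_r\le1$ and $m(\mu^r)\le\eta^2t_r$. Then*
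$$\Sigma(\mu^1\otimes\mu^2)\preceq\Gamma_1+\Gamma_2+\Psi(\Gamma_1,\Gamma_2)+C(\eta+t_1+t_2)t_1t_2I_H,$$
$$m(\mu^1\otimes\mu^2)\le m(\mu^1)+m(\mu^2)+Ct_1t_2 .$$

*Proof.* The second bound is Lemma 2.1 with $\ell=3$. For the first, write $\Sigma_r=\Sigma(\mu^r)$. By Cauchy–Schwarz, the third absolute moment for $\mu^r$ is $O(\eta t_r)$. Lemma 2.1 with $\ell=4$ gives
$$\Sigma(\mu^1\otimes\mu^2)=\Sigma_1+\Sigma_2+\Psi(\Sigma_1,\Sigma_2)+O(\eta t_1t_2).$$
With $X=\Gamma_1-\Sigma_1\succeq0$, we have
$$X+\Psi(X,\Sigma_2)\succeq(I-\Sigma_2D)X(I-D\Sigma_2)-\Sigma_2DXD\Sigma_2\succeq-Ct_1t_2^2I_H .$$
So we may replace $\Sigma_1$ by $\Gamma_1$ within the stated error. Then we replace $\Sigma_2$ by $\Gamma_2$ in the same way. ∎

*Proof of Theorem 1.3*(i). Take $\Sigma_*$ from Lemma 2.3 and put $\gamma=(B-1)/(2B)$. Apply (6) to $\gamma\Psi(\Sigma_*,\Sigma_*)$, and add a large multiple of $I_s$ to the resulting $R$. Since $AI_sA^\top\preceq\theta^2I_s$, we obtain
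$$\gamma\Psi(\Sigma_*,\Sigma_*)+ARA^\top-R\preceq-cI_H,\tag{8}$$
where the $H_s$-block of $R$ is positive definite. By a Schur complement, $\Gamma(t)=t\Sigma_*+t^2R$ is positive definite on $H$ for small $t>0$.

Suppose that $t$ is small and that
$$\Sigma(\mu)\preceq\Gamma(t),\qquad m(\mu)\le t^{3/2}.\tag{9}$$
Then $\Sigma(M\mu)\preceq B^{-1}A\Gamma(t)A^\top$ and $m(M\mu)\le B^{-2}t^{3/2}$. Let $\mu'=(M\mu)^{\otimes B}$. Applying Lemma 2.5 $B-1$ times, with $\eta=O(t^{1/4})$, gives
$$\Sigma(\mu')\preceq A\Gamma(t)A^\top+\gamma t^2\Psi(\Sigma_*,\Sigma_*)+Ct^{9/4}I_H,\qquad m(\mu')\le B^{-1}t^{3/2}+Ct^2 .$$
By (8), the first bound is at most $\Gamma(t)-\frac c2t^2I_H$. Hence $\mu'$ satisfies (9) with $t-c't^2$ in place of $t$, for a fixed $c'>0$.

Fix a small $t_0$. By (2), the noise $N$ satisfies (9) with $t=t_0$ when $d(N)$ is small enough. The iteration $t\mapsto t-c't^2$ then yields $s(\mu^n[N])=O(1/n)$, and (2) completes the proof. ∎

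### 2.4. The case $\kappa>2$

Take $\Sigma_*,V,W,\Delta$ from Lemma 2.4, and let $k=\dim V$.

A *statistic* for an experiment $\mu$ is an $\mathbb R^k$-valued function $U$ of the observation and of independent auxiliary randomness. Write $\mathbb E_i$ for expectation under $\mu_i$, and $\mathbb E=\sum_i\pi_i\mathbb E_i$. Call $U$ *standard* if $\mathbb EU=0$ and $\mathbb EUU^\top=I$. Its *signal* is the $q\times k$ matrix $X$ with rows $\mathbb E_iU^\top$; the columns of $X$ lie in $H$. Its *distortion* is the largest norm of the vector
$$\big(\mathbb E_i(w\cdot U)^2-1\big)_i\in H$$
over unit vectors $w\in\mathbb R^k$. We write $\|X\|^2$ for the sum of the squared norms of the columns, and $\|X\|_\zeta^2$ when the norm of Lemma 2.4(c) is used.

Let $u>0$ be a small parameter, let $t>0$, and let $\Gamma\succeq0$ have range $V$. A standard statistic is *$(t,\Gamma)$-good* if its distortion is at most $u^{1/2}$ and
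$$\Pi_VXX^\top\Pi_V^\top=\Gamma,\qquad\|\Pi_WX\|_\zeta^2\le u^{1/2}t,\qquad\|\Pi_sX\|^2\le u^{3/4}t.\tag{10}$$

**Lemma 2.6.** *Fix $\zeta$ and $C_0$. Suppose that $u/C_0\le t\le C_0u$ and $\|\Gamma-t\Sigma_*\|\le C_0u^2$.*

(a) *A faithful noise $N$ has a $(t,\Gamma)$-good statistic, if $u$ is small enough in terms of $N$.*

(b) *There are states $i,j$ and a constant $c>0$ such that, for small $u$, every experiment with a $(t,\Gamma)$-good statistic has $d_{\rm TV}(\mu_i,\mu_j)\ge cu$.*

*Proof.* (a) Write $\Gamma=ZZ^\top$, where $Z$ is $q\times k$. Solve $Nf=Z$ with $f=O(u^{1/2})$. Let $U$ be the row of $f$ indexed by the observation, plus an independent centered vector that brings the covariance up to $I$. The signal is $Z$ and the distortion is $O(u)$.

(b) Choose $i,j$ such that some vector of $V$ has different $i$th and $j$th coordinates. By (10), $XX^\top=t\Sigma_*+o(u)$, so $|\mathbb E_iU-\mathbb E_jU|^2\ge c'u$. By Cauchy–Schwarz, the left side is at most $2(\mathbb E_i|U|^2+\mathbb E_j|U|^2)\,d_{\rm TV}(\mu_i,\mu_j)$. Finally, $\mathbb E_i|U|^2\le k/\pi_i$. ∎

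The next lemma is the main step.

**Lemma 2.7.** *Fix an integer $b\ge2$ and constants $C_0,c_0>0$. Put $\beta=b|\lambda|^2$ and $\gamma=(b-1)/(2b)$. There is $\zeta>0$ such that the following holds for all small $u$. Let $t,\Gamma$ be as in Lemma 2.6, let $t'\ge\beta t$, and let $\Gamma'\succeq0$ have range $V$ and satisfy*
$$\Gamma'\preceq\beta A\Gamma A^\top+\gamma\beta^2t^2\Delta-c_0u^2\Sigma_*.\tag{11}$$
*Suppose that $\mu^1,\dots,\mu^b$ have $(t,\Gamma)$-good statistics, and that $M'$ is stochastic with $\|M'-M\|\le u^2$. Then $\bigotimes_rM'\mu^r$ has a $(t',\Gamma')$-good statistic.*

*Proof.* Constants in $O(\cdot)$ may depend on $\zeta$, which is chosen in Step 4.

*Step 1: the edges.* Rotating a statistic preserves goodness. We may therefore assume that all $b$ signals have the same $V$-component $Z$, where $ZZ^\top=\Gamma$.

Regard the $r$th statistic as a statistic for $M'\mu^r$. Its vectors of conditional moments are multiplied by $M'$. If $M'=M$, it remains standard. In general, an affine change of size $O(u^2)$ makes it standard, still with respect to the weights $\pi$.

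Call the resulting statistics $U_r$ and their signals $X_r$. They are independent under each $\mathbb E_i$, and have distortion at most $|\lambda|u^{1/2}+O(u^2)$. With $Z_1=MZ$, up to errors $O(u^2)$,
$$\Pi_VX_r=Z_1,\qquad\|\Pi_WX_r\|_\zeta\le|\lambda|(u^{1/2}t)^{1/2},\qquad\|\Pi_sX_r\|\le\theta|\lambda|(u^{3/4}t)^{1/2}.\tag{12}$$
In particular, $X_r=Z_1+O(u^{3/4})$, $\mathbb E_iU_r=O(u^{1/2})$ and $\mathbb E_iU_rU_r^\top=I+O(u^{1/2})$.

*Step 2: linear and quadratic features.* Put
$$F_1=b^{-1/2}\sum_rU_r,\qquad F_2=\binom b2^{-1/2}\sum_{r<r'}\big(U_r\otimes U_{r'}-\mathbb E\,U_r\otimes U_{r'}\big).$$
Let $X\bullet X'$ be the matrix whose columns are all products of a column of $X$ with a column of $X'$. Note that $(X\bullet X)(X\bullet X)^\top=XX^\top\circ XX^\top$. The signals of $F_1$ and $F_2$ are
$$\Xi_1=b^{-1/2}\sum_rX_r,\qquad\Xi_2=\binom b2^{-1/2}\sum_{r<r'}Q(X_r\bullet X_{r'}).$$

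In a conditional second moment, each index that occurs only once contributes a factor $O(u^{1/2})$. Hence
$$\mathbb E_iF_1F_1^\top=\frac1b\sum_r\mathbb E_iU_rU_r^\top+O(u),\quad\mathbb E_iF_1F_2^\top=O(u^{1/2}),\quad\mathbb E_iF_2F_2^\top=I+O(u^{1/2}).\tag{13}$$
Up to $O(u)$, the middle expression is a fixed linear function of the vectors $\mathbb E_iU_r$. These have $\pi$-average zero, so $\mathbb EF_1F_2^\top=O(u)$. Also
$$\mathbb EF_1F_1^\top=I+\frac1b\sum_{r\ne r'}X_r^\top DX_{r'}=I+(b-1)Z_1^\top DZ_1+O(u^{5/4}).$$
Using $2u|w_1||w_2|\le u^{3/2}|w_1|^2+u^{1/2}|w_2|^2$, we see that $F=(F_1,F_2)$ has covariance at most
$$J=\operatorname{diag}\big(I+(b-1)Z_1^\top DZ_1+Cu^{5/4}I,\ (1+Cu^{1/2})I\big)\succeq I .$$

*Step 3: the new statistic.* Let $\Xi=(\Xi_1,\Xi_2)$ and $G=\Pi_V\Xi J^{-1}\Xi^\top\Pi_V^\top$. We have
$$\Pi_V\Xi_1=b^{1/2}Z_1+O(u^2),\qquad\Xi_2=\tbinom b2^{1/2}Q(Z_1\bullet Z_1)+O(u^{5/4}),$$
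and $bZ_1Z_1^\top=\beta A\Gamma A^\top=\beta t\Sigma_*+O(u^2)$. Expanding $J^{-1}$ and using (4) gives
$$G=\beta A\Gamma A^\top+\gamma\beta^2t^2\Delta+O(u^{9/4}).$$
By (11), $\Gamma'\preceq(1-c_1u)G$ for small $u$, where $c_1=c_0/(4\beta C_0)$ does not depend on $\zeta$.

Write $\Gamma'=Z'Z'^\top$, where $Z'$ is $q\times k$. Let $G^+=O(u^{-1})$ be the Moore–Penrose inverse of the matrix $G$, and put
$$\Lambda=Z'^\top G^+\Pi_V\Xi J^{-1}.$$
Then
$$\Lambda\Lambda^\top\preceq\Lambda J\Lambda^\top=Z'^\top G^+Z'\preceq(1-c_1u)I.\tag{14}$$
So we can add to $\Lambda F$ an independent centered vector to obtain a standard statistic $U'$. Its signal is $X'=\Xi\Lambda^\top$, and $\Pi_VX'=GG^+Z'=Z'$. This is the first condition in (10).

*Step 4: the drift.* Split each $X_r$ into its components in $V$, $W$ and $H_s$, and consider $\Pi_W(X_r\bullet X_{r'})$.

- The product of the two $V$-components contributes zero, by Lemma 2.4(b).
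- The products of a $V$-component and a $W$-component contribute at most $C_1\zeta u^{5/4}$ in $\|\cdot\|_\zeta$, by Lemma 2.4(c). Here $C_1$ is independent of $\zeta$.
- All other products are $O(u^{11/8})$, by (12).

From (12) and (14) we get
$$\|\Pi_WX'\|_\zeta^2\le(1-c_1u)\big(\beta u^{1/2}t+C_2\zeta^2u^{5/2}+o(u^{5/2})\big),$$
with $C_2$ independent of $\zeta$. Choose $\zeta$ so that $C_2\zeta^2<c_1\beta/C_0$. For small $u$ the right side is then at most $\beta u^{1/2}t\le u^{1/2}t'$. Similarly,
$$\|\Pi_sX'\|^2\le\theta^2\beta u^{3/4}t+O(u^2)\le u^{3/4}t' .$$

*Step 5: the distortion.* The block of $\Lambda$ acting on $F_2$ is $O(u^{1/2})$, since $Z'=O(u^{1/2})$ and $\Xi_2=O(u)$. For a unit vector $w$, write $\Lambda^\top w=(w_1,w_2)$. Then $|w_1|\le1$ and $w_2=O(u^{1/2})$. By (13),
$$\mathbb E_i(w\cdot U')^2=\frac1b\sum_r\mathbb E_i(w_1\cdot U_r)^2+a+O(u),$$
where $a$ does not depend on $i$. Applying $Q$ shows that the distortion is at most $|\lambda|u^{1/2}+O(u)\le u^{1/2}$. ∎

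*Proof of Theorem 1.3*(ii). Take $b=B$, so that $\beta=1$. By (6), there is a symmetric $R$ with range in $V$ such that $R-ARA^\top=\gamma(\Delta-\langle\Delta\rangle)$. Put $t=t'=u$ and $\Gamma=\Gamma'=u\Sigma_*+u^2R$. By Lemma 2.4(a),
$$A\Gamma A^\top+\gamma u^2\Delta=\Gamma+\gamma u^2\langle\Delta\rangle\succeq\Gamma+\gamma cu^2\Sigma_*,$$
which is (11).

Given a faithful $N$, fix $u$ small enough for Lemmas 2.6 and 2.7. By induction on $n$, for every chain $M'$ within $u^2$ of $M$, the experiment $\mu^n[N]$ has a $(u,\Gamma)$-good statistic. Lemma 2.6(b) now gives $N$-solvability. ∎

### 2.5. Two borderline families

*Proof of Theorem 1.4.* By Theorem 1.3, only the cases with $\kappa=2$ remain.

*Two states, $\pi_1\pi_2=1/6$.* Write $Y=y\phi$, where $\pi\phi=0$ and $\pi(\phi^2)=1$. Then $\phi^2=\mathbf 1+a\phi$ with $a^2=2$. In this coordinate, $z=yy'$ and $g=y+y'+az$. Put
$$x=\mathbb Ey^2,\qquad p_3=2a\mathbb Ey^3,\qquad p_4=\mathbb Ey^4 .$$
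For $h=y^2$ we find $h_6=z^2(y^2+y'^2-2ay-2ay')$. For $h=y^3$ and $h=y^4$ we find $h_4=6az^2$ and $h_4=6z^2$, respectively.

*The Potts chain with $q=4$.* It suffices to consider noises that are symmetric under permutations of the states, for the following reasons.

- If $d(N)\le\delta$, then $\sum_j\min_iN_{ij}\ge1-q\delta$. So $N$ can be simulated from erasure with probability $1-q\delta$.
- If $N$ is faithful, then $Nf=I$ for some $f$ with $f\mathbf 1=\mathbf 1$. The matrix $fM^k$ tends to $\mathbf 1\pi$, so it is stochastic for large $k$. Thus $M^k$ can be simulated from $N$.

Let $y\in\mathbb R^3$ be the coordinates of $Y$ in the basis of nonconstant characters of $(\mathbb Z/2)^2$. Then $z=y\cdot y'$ and $g=y+y'+P$, where $P_1=y_2y_3'+y_3y_2'$, and cyclically. By symmetry $\mathbb Eyy^\top=xI$ for a scalar $x$, and the only nonzero third moment is $\mathbb Ey_1y_2y_3$. Put
$$p_3=4\mathbb Ey_1y_2y_3,\qquad p_4=\tfrac13\mathbb E|y|^4 .$$
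For $h=|y|^2$, the terms of bidegrees $(2,2)$, $(3,2)$ and $(4,2)$ are $|P|^2-2z^2$, $-2z\,y\cdot P$ and $|y|^2z^2$. Their means are $0$, $-3p_3x'$ and $3p_4x'$. For $h=y_1y_2y_3$ we have $h_4=|P|^2$, with mean $6xx'$. For $h=|y|^4$ we have $h_4=2|y|^2|y'|^2+4z^2$, with mean $30xx'$.

*The common recursion.* Put $w=p_4-p_3$. In both cases, Lemma 2.1 gives for a product of two experiments
$$x''=x+x'+xw'+x'w+O(|p_3p_3'|)+O\big(\mathbb E|Y|^2|Y'|^2(|Y|+|Y'|)^3\big),\tag{15}$$
$$p_j''=p_j+p_j'+k_jxx'+O\big(\mathbb E|Y|^2|Y'|^2(|Y|+|Y'|)\big),\qquad j=3,4.\tag{16}$$
Here $k_3=24$. We have $k_4=6$ for two states and $k_4=10$ for the Potts chain.

For $\mu^n[N]$, with $x>0$, put $r_3=p_3/x^2$, $r_4=p_4/x^2\ge1$ and $r_6=\mathbb E|Y|^6/x^3$. Mark the values at level $n+1$ by $+$. Add the children one at a time, and use $\mathbb E|Y|^3=O(x^{3/2}r_4)$. For small $x$, (16) and Lemma 2.1 give
$$x^+=x+O(x^2),\qquad r_6^+\le(\lambda^4+O(x))r_6+O(r_4),$$
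$$r_j^+=\lambda^{j-2}r_j+\tfrac12k_j(1-\lambda^2)+O\big(x^{1/2}(r_4+|r_3|)\big).$$

Fix a small $\delta$, and suppose that $x=\xi\le\delta/2$ at some level. There the $r_j$ are $O(\xi^{-2})$. After $O(\log(1/\xi))$ further levels, during which $x$ stays in $[\xi/2,2\xi]$, we have
$$r_3=\tfrac12k_3(1+\lambda)+O(\delta^{1/2}),\qquad r_4=\tfrac12k_4+O(\delta^{1/2}),\qquad r_6=O(1).$$
These estimates persist as long as $x\le\delta$. While they hold, the product of $l$ children has
$$w=\Big(l(\lambda^4r_4-\lambda^3r_3)+\tbinom l2(k_4-k_3)\lambda^4\Big)x^2+O(x^{5/2}).$$
Summing (15) over the children gives
$$x^+=x+\Big(B(B-1)\lambda^2(\lambda^4r_4-\lambda^3r_3)+\tbinom B3(k_4-k_3)\lambda^6\Big)x^3+O(x^{7/2}).$$
That is, $x^+=x+(c_3+O(\delta^{1/2}))x^3$, where
$$c_3=-\tfrac16(1-\lambda^2)\big((24-k_4)(1+\lambda^2)+72\lambda\big).$$

If $c_3<0$, then $x\to0$ from every sufficiently small initial value, so the problem is fragile. Suppose that $c_3>0$. Observing only one child shows that $x^+\ge\lambda^2x$ always. Whenever $x$ is below $\delta/2$, it loses at most a factor two before climbing above $\delta$. So $x$ stays bounded away from zero, and the problem is fully robust.

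For two states, nonnegativity of $M$ forces $\lambda\ge-\min(\pi_1/\pi_2,\pi_2/\pi_1)=\sqrt3-2$. Equality is impossible because $\lambda^2$ is rational. Hence $1+4\lambda+\lambda^2>0$ and $c_3<0$.

For the Potts chain, $c_3>0$ exactly when $\lambda<0$ and $7(B+1)<36\sqrt B$, which means $B\le24$. In all other cases $c_3<0$. ∎

## 3. General trees

Let $T$ be an infinite, locally finite rooted tree, and let $L_n$ be its $n$th level. We discard vertices with finitely many descendants. An *antichain* is a finite set of vertices that meets every ray from the root exactly once. The branching number is
$$\operatorname{br}(T)=\inf\Big\{b>0:\ \inf_S\sum_{x\in S}b^{-|x|}=0\Big\},$$
where $S$ ranges over antichains and $|x|$ is the depth of $x$.

Let $\mu^S[N]$ be the experiment that observes the states on $S$ through $N$. Following [4], the problem on $T$ is *$N$-solvable* if $\inf_Sd_{\rm TV}(\mu_i^S[N],\mu_j^S[N])>0$ for some $i,j$. We say that $N$ *destroys the signal* if $\inf_Sd(\mu^S[N])=0$.

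The first theorem removes the degree bound and the positivity assumption from Theorem 3.3 of [4].

**Theorem 3.1.** *Let $M$ be ergodic, and let $b\ge1$ satisfy $b|\lambda|^2<1$. There is $\delta>0$ such that every noise with $d(N)\le\delta$ destroys the signal on every tree with $\operatorname{br}(T)\le b$.*

The second answers the uniformity question, which [4] attributes to Peres.

**Theorem 3.2.** *Let $M$ be ergodic and act on $H_c$ as multiplication by a real number $\lambda\ne0$.*

(i) *Suppose that $\kappa<2$. There is $\delta>0$, depending only on $M$, with the following property. If bond percolation on $T$ with parameter $\lambda^2$ almost surely has no infinite cluster, then every noise with $d(N)\le\delta$ destroys the signal. Otherwise the problem is $N$-solvable for every faithful $N$.*

(ii) *Suppose that $\kappa>2$, and let $K\ge\lambda^{-2}$ be an integer. For every faithful $N$ there is a tree with at most $K$ children per vertex and $\operatorname{br}(T)\lambda^2<1$ on which the problem is $N$-solvable.*

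If $\operatorname{br}(T)\lambda^2<1$, a union bound rules out an infinite cluster. So for $\kappa<2$ one noise level serves for all subcritical trees, and for $\kappa>2$ none does. Part (i) also decides the trees with $\operatorname{br}(T)\lambda^2=1$. It extends to robust reconstruction for these chains the criterion of [13] for the symmetric binary chain.

We use a truncation in the spirit of Pemantle and Steif [14]. Let $f$ be a function of finite lists of numbers, increasing in each entry. Given an antichain $S_0$ and $\delta_0>0$, set $t_x=\delta_0$ on $S_0$. At vertices $y$ strictly between the root and $S_0$, and at the root, set
$$t_y=\min\{\delta_0,\ f(t_z:z\text{ a child of }y)\}.\tag{17}$$
Let $S$ consist of the first vertex with $t=\delta_0$ on each ray. Then $S$ is an antichain. At every strict ancestor $y$ of $S$, we have $t_y=f(t_z)<\delta_0$. Moreover, $t_\rho$ is at most the value given by the untruncated recursion from $S_0$.

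Write $\mu^y$ for the experiment on the state of $y$ given by the observations on $S$ below $y$. Then $\mu^y=N$ on $S$, and $\mu^y=\bigotimes_zM\mu^z$ at its strict ancestors.

*Proof of Theorem 3.1.* Choose the norm, $\alpha$ and $\eta$ as in the proof of Theorem 1.2, with $g=(1+\eta)\alpha^2<1/b$. Take $\delta_0$ from Lemma 2.2, and use (17) with $f=g\sum_zt_z$. By (2), $s(N)\le\delta_0$ when $d(N)$ is small. Lemma 2.2 and induction then give $s(\mu^y)\le t_y$. Thus
$$s(\mu^S[N])\le\delta_0\sum_{x\in S_0}g^{|x|},$$
which is arbitrarily small for a suitable $S_0$. ∎

*Proof of Theorem 3.2*(i). Here $\langle X\rangle=\Pi_cX\Pi_c^\top$. By Lemma 2.3, there are $c,C_1>0$ with
$$\Psi(\Sigma_*,\Sigma_*)\preceq-c\Sigma_*-cI_H+C_1I_s .$$
Say that $\mu$ has *type* $(t,w)$ if $\Sigma(\mu)\preceq t\Sigma_*+wI_s$ and $m(\mu)\le w$. Then $M\mu$ has type $(\lambda^2t,\theta_1\lambda^2w)$, where $\theta_1=\max(\theta^2,\lambda^2)<1$.

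Fix a small $\eta$. By Lemma 2.5, the product of two experiments of types $(t_r,w_r)$, with $t_r\le\eta$ and $w_r\le\eta^2t_r$, has type
$$(t_1+t_2-ct_1t_2,\ w_1+w_2+C_2t_1t_2).\tag{18}$$
Choose $\delta_0<\min(\eta,1/c)$ so small that
$$\frac{\theta_1\eta^2}{1-c\delta_0}+\frac{C_2\delta_0}{(1-c\delta_0)^2}\le\eta^2 .$$
Use (17) with $S_0=L_n$ and $f=c^{-1}\big(1-\prod_z(1-c\lambda^2t_z)\big)$.

We claim that $\mu^y$ has type $(t_y,\eta^2t_y)$. On $S$ this follows from (2), if $d(N)$ is small in terms of $M$ alone. At a strict ancestor $y$, add the children one at a time using (18). Consider a partial product, of type $(\hat t,\hat w)$, and let $\sigma$ be the sum of $\lambda^2t_z$ over the children added so far. Then $\hat t\le t_y<\delta_0$ and $1-c\hat t\le e^{-c\sigma}$, so $\sigma\le\hat t/(1-c\delta_0)$. Therefore
$$\hat w\le\theta_1\eta^2\sigma+C_2\sigma^2\le\eta^2\hat t .$$
So (18) applies at every stage, and the claim follows.

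Now mark each vertex of $L_n$ independently with probability $c\delta_0$. Without truncation, $ct_\rho$ is the probability that the percolation cluster of the root contains a marked vertex. If there is almost surely no infinite cluster, this tends to zero. By (2), $N$ destroys the signal.

For the converse we use the linear estimator of [2, 10]. Lyons [9] proved that percolation with parameter $p\in(0,1)$ has an infinite cluster with positive probability if and only if there is a unit flow $\vartheta$ from the root to infinity with $\sum_v\vartheta(v)^2p^{-|v|}<\infty$. Take such a flow for $p=\lambda^2$. Choose $0\ne\phi\in H_c$ and a vector $\varphi$ with $N\varphi=\phi$. With $\tau_x$ the observation at $x$, put
$$U=\sum_{x\in S}\vartheta(x)\lambda^{-|x|}\varphi(\tau_x).$$
Then $\mathbb E_iU=\phi_i$ for every antichain $S$. Conditioning at the last common ancestor of each pair of vertices gives $\mathbb E_iU^2\le C\sum_v\vartheta(v)^2\lambda^{-2|v|}$. Since $\phi$ is not constant, the Cauchy–Schwarz bound in Lemma 2.6(b) gives $N$-solvability. ∎

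*Proof of Theorem 3.2*(ii). Here $\Delta=\langle\Delta\rangle\succeq c\Sigma_*$. Put $\beta=K\lambda^2\ge1$ and $\eta=cu/(16K)$, where $u$ is small. Starting from $t_0=u$, define the tree and the numbers $t_n$ as follows.

- If $t_n\ge u$, give each vertex of $L_n$ exactly $K$ children, and put $t_{n+1}=t_n/(\beta(1+\eta))$.
- If $t_n<u$, give each vertex of $L_n$ one child, and put $t_{n+1}=t_n/\lambda^2$.

All $t_n$ lie in $[u/(2K),Ku]$. Hence runs of nonbranching levels have bounded length, and the number $m_n$ of branching levels before level $n$ grows linearly in $n$. Since
$$|L_n|\lambda^{2n}(1+\eta)^{m_n}=t_0/t_n,$$
we obtain $\operatorname{br}(T)\le\liminf_n|L_n|^{1/n}<\lambda^{-2}$.

Let $S$ be any antichain. We show by induction towards the root that $\mu^y$ has a $(t_n,t_n\Sigma_*)$-good statistic, where $n=|y|$. On $S$ this is Lemma 2.6(a). At a vertex with one child, the signal is multiplied by $M$ and the distortion does not increase, so the property is inherited. At a vertex with $K$ children, apply Lemma 2.7 with $b=K$, $t=t_{n+1}$ and $t'=t_n$. Condition (11) holds because $\gamma\ge1/4$, and so
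$$\gamma\beta^2t^2c-\beta\eta t\ge\frac{cu^2}{32K^2}.$$
Lemma 2.6(b), applied at the root, gives a lower bound that does not depend on $S$. ∎

## References

[1] Borgs, C., Chayes, J., Mossel, E. and Roch, S. (2006). The Kesten–Stigum reconstruction bound is tight for roughly symmetric binary channels. *Proc. 47th FOCS* 518–530.

[2] Evans, W., Kenyon, C., Peres, Y. and Schulman, L. J. (2000). Broadcasting on trees and the Ising model. *Ann. Appl. Probab.* **10** 410–433.

[3] Gu, Y. (2026). Exact reconstruction thresholds on hypertrees over a symmetric binary alphabet. arXiv:2606.21699.

[4] Janson, S. and Mossel, E. (2004). Robust reconstruction on trees is determined by the second eigenvalue. *Ann. Probab.* **32** 2630–2649.

[5] Kesten, H. and Stigum, B. P. (1966). Additional limit theorems for indecomposable multidimensional Galton–Watson processes. *Ann. Math. Statist.* **37** 1463–1481.

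[6] Lemmens, B. and Nussbaum, R. (2012). *Nonlinear Perron–Frobenius Theory*. Cambridge Univ. Press.

[7] Lesieur, T., Krzakala, F. and Zdeborová, L. (2017). Constrained low-rank matrix estimation: phase transitions, approximate message passing and applications. *J. Stat. Mech.* 073403.

[8] Liu, W. and Ning, N. (2017). Reconstruction for the asymmetric Ising model on regular trees. arXiv:1712.00395.

[9] Lyons, R. (1992). Random walks, capacity and percolation on trees. *Ann. Probab.* **20** 2043–2088.

[10] Mossel, E. and Peres, Y. (2003). Information flow on trees. *Ann. Appl. Probab.* **13** 817–844.

[11] Mossel, E., Sly, A. and Sohn, Y. (2022). Exact phase transitions for stochastic block models and reconstruction on trees. arXiv:2212.03362.

[12] OpenAI (2026). The exact reconstruction threshold for the three-state symmetric channel; The reconstruction threshold for the ferromagnetic four-state Potts model; A capacity criterion for four-state Potts reconstruction on trees. Preprints, github.com/openai/math.

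[13] Pemantle, R. and Peres, Y. (2010). The critical Ising model on trees, concave recursions and nonlinear capacity. *Ann. Probab.* **38** 184–206.

[14] Pemantle, R. and Steif, J. E. (1999). Robust phase transitions for Heisenberg and other models on general trees. *Ann. Probab.* **27** 876–912.

[15] Ricci-Tersenghi, F., Semerjian, G. and Zdeborová, L. (2019). Typology of phase transitions in Bayesian inference problems. *Phys. Rev. E* **99** 042109.

[16] Sly, A. (2011). Reconstruction for the Potts model. *Ann. Probab.* **39** 1365–1406.
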